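\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}
\usepackage{cite}

\newcommand{\EN}{E_{\rm N}}
\newcommand{\ED}{E_{\rm D}}

\begin{document}

\title{Sign and optimal bounds for the curvature-coupling dependence of the vacuum energy induced by magnetic topological defects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vacuum energy of a charged massive scalar field outside impenetrable magnetic tubes with a Robin boundary condition. The number of tubes, their smooth cross-sections, their fluxes and the dimension of the flat space-time are arbitrary. We prove that, if some flux is non-integer, the induced energy depends on the curvature coupling $\xi$ for every stable Robin condition other than the Dirichlet and Neumann ones. The coefficient $E_\xi$ of $1/4-\xi$ is positive for negative values of the boundary parameter $\theta$ and negative for stable positive values. It never exceeds $4/e$ times the difference between the Neumann and Dirichlet energies, and this constant is optimal. For $\theta<0$, the energy lies between the Dirichlet and Neumann values for all tubes if and only if $0\le\xi\le1/4$. For one tube of any shape, $|E_\xi|$ is largest at half-integer flux. For a circular tube, we obtain exact formulas and the large-radius asymptotics.
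\end{abstract}

\section{Introduction}

Boundaries modify the zero-point fluctuations of a quantum field, and the resulting change of energy is observed as the Casimir force \cite{Cas,Bordag}. A boundary that encloses a magnetic flux has a further effect. The field outside acquires the Aharonov-Bohm phase \cite{Aha}, so its vacuum is polarized even where the magnetic field vanishes. This is known as the Casimir-Bohm-Aharonov effect \cite{Sit}. An impenetrable tube with flux is a standard model of a cosmic string or of a vortex in a superconductor \cite{Vilen,Nielsen}, with the boundary condition standing in for the core.

The effect was first studied for a vortex of zero thickness, where the energy density is known analytically but is not integrable \cite{Sit,SitGor}. For a circular tube of radius $r_0$, one can impose the Robin condition
\begin{equation}\label{Robin}
(\cos\theta\,\psi+\sin\theta\,r\partial_r\psi)|_{r_0}=0,\qquad -\pi/2\le\theta<\pi/2 .
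\end{equation}
The induced energy was computed numerically for the Dirichlet case $\theta=0$ in \cite{Dir1,Dir2} and for the Neumann case $\theta=-\pi/2$ in \cite{Neu}. Local densities and currents outside a circular Robin cylinder were obtained in \cite{BdM1,BdM2}.

The energy density contains the coupling $\xi$ of the field to the curvature even in flat space-time, so its integral has the form $E=E_{can}+(1/4-\xi)E_\xi$. Gorkavenko, Zaporozhchenko and Tsarenkova \cite{GZT} found numerically that $E_\xi$ is positive for $-\pi/2<\theta<0$ and vanishes at the ends of this interval. Their computation was for $2+1$ dimensions, half-integer flux and one value of the radius. It was extended to other radii and dimensions in \cite{G25,G26}, again numerically, at half-integer flux and for $\theta\le0$. In \cite{G25}, it was also inferred from results on the induced flux that $E_{can}$ should lie between its Dirichlet and Neumann values. Positive $\theta$ was left open in all three papers.

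The origin of the $\xi$-dependence is known. A Robin boundary carries a surface energy, and the sum of the volume and surface energies does not depend on $\xi$ \cite{KCD,Romeo,Fulling,Saharian}. As in \cite{GZT,G25,G26}, the quantity $E$ below is the volume energy. The general relation between these energies does not by itself give the sign or the size of the renormalized $E_\xi$.

In this paper, we determine the sign and the optimal bounds analytically, for any finite system of smooth tubes in any dimension. The main result is the representation \eqref{main} of the energy through one positive measure, which depends on neither $\theta$ nor $\xi$. Its consequences are derived in Sections 3 and 4, including the stable positive values of $\theta$. Section 5 treats the dependence on the flux. In Section 6, we solve the circular case and use it to show that the bounds cannot be improved.

\section{Energy density}

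We consider a complex scalar field of mass $m>0$ with the Lagrangian $(\nabla_\mu\psi)^*\nabla^\mu\psi-(m^2+\xi R)\psi^*\psi$ in flat $(d+1)$-dimensional space-time, $d\ge2$. In terms of normalized modes $\psi_J$ with frequencies $\omega_J$, the vacuum energy density is \cite{SitGor,GZT}
\begin{equation}\label{dens}
\varepsilon=\varepsilon_{can}+(1/4-\xi)\varepsilon_\xi=\sum_J\omega_J|\psi_J|^2+(1/4-\xi)\,\triangle\sum_J\omega_J^{-1}|\psi_J|^2 .
\end{equation}
The sums include integration over the continuous spectrum and any bound states. The induced density is obtained by subtracting the same expression at zero flux.

The background consists of $N$ parallel tubes and is uniform in $d-2$ longitudinal directions. All energies are taken per unit longitudinal volume. The cross-sections are disjoint compact simply connected regions of the plane with smooth boundaries. We denote their exterior by $\Omega$ and its boundary by $\Gamma$. Choosing a point $x_i$ in the interior of each cross-section, we write the vector potential, with the charge absorbed, as
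\[
{\bf A}=\sum_{i=1}^NF_i\,\nabla\arg(x-x_i).
\]
Here $F_i$ is the flux in units of the flux quantum. Integer fluxes can be gauged away, so we assume that at least one $F_i$ is not an integer. The boundary condition is
\begin{equation}\label{bc}
(\partial_\perp-{\rm i}A_\perp)\psi=h\,w\,\psi\quad\mbox{on }\Gamma,\qquad h=-\cot\theta ,
\end{equation}
where the normal points into $\Omega$ and $w$ is a fixed smooth positive function on $\Gamma$. A circle with $w=1/r_0$ gives \eqref{Robin}. The interval $-\pi/2<\theta<0$ corresponds to $0<h<\infty$, and positive $\theta$ corresponds to $h<0$. The Neumann and Dirichlet conditions are $h=0$ and $h=\infty$.

The transverse operator $H_F$ is defined by the quadratic form
\begin{equation}\label{form}
\int_\Omega|(\nabla-{\rm i}{\bf A})\psi|^2\,d^2x+h\int_\Gamma w|\psi|^2\,db ,
\end{equation}
where $db$ is the arc length. Its essential spectrum is $[0,\infty)$. Let $\lambda(h)$ be the bottom of the spectrum of the zero-flux operator $H_0$. The diamagnetic inequality $|\nabla|\psi||\le|(\nabla-{\rm i}{\bf A})\psi|$ gives $H_F\ge\lambda(h)$.

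For $h\ge0$, we have $\lambda=0$. For $h<0$, a trial function equal to one near $\Gamma$ and cut off logarithmically makes the zero-flux form negative. Then $\lambda$ is a simple negative eigenvalue with a positive normalized eigenfunction $\phi$, and
\begin{equation}\label{lam}
\lambda'(h)=\int_\Gamma w\phi^2\,db>0 .
\end{equation}
Since $\lambda$ is concave and tends to $-\infty$ as $h\to-\infty$, there is a unique $h_c<0$ with $\lambda(h_c)=-m^2$. For $h<h_c$, the zero-flux field has an imaginary frequency, and the vacuum to be subtracted does not exist. We therefore work in the stable range $h>h_c$.

Let $p^F_t(x,y)$ be the kernel of $e^{-tH_F}$, and put
\begin{equation}\label{q}
q_t(x)=p^0_t(x,x)-p^F_t(x,x).
\end{equation}
All convergence questions are settled by the estimate
\begin{equation}\label{est}
|\partial^\alpha q_t(x)|\le C\exp\left[-\lambda(h)t-c\,\frac{(1+|x|)^2}{t}\right],\qquad x\in\overline\Omega,\quad t>0,\quad|\alpha|\le2 .
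\end{equation}
The positive constants $C$, $c$ are uniform in the fluxes and for $h$ in bounded sets. The estimate also holds for $h=\infty$.

We prove \eqref{est} by the finite propagation speed method of \cite{CGT}. Choose $\delta>0$ so small that, for every $x\in\overline\Omega$, the disc with center $x$ and radius $2\rho$, where $\rho=\delta(1+|x|)$, contains no $x_i$. On this disc ${\bf A}=\nabla\chi$. Let $B$ be the part of $\Omega$ within distance $\rho$ of $x$, and let $T_F=H_F-\lambda\ge0$. Waves propagate with at most unit speed. Hence $\cos(\tau\sqrt{T_0})$ and $e^{-{\rm i}\chi}\cos(\tau\sqrt{T_F})e^{{\rm i}\chi}$ agree on functions supported in $B$ as long as $|\tau|<\rho$. The identity
\[
T^ke^{-tT}=\int_{-\infty}^\infty d\tau\,\cos(\tau\sqrt T)\,(-\partial_\tau^2)^k\frac{e^{-\tau^2/4t}}{\sqrt{4\pi t}}
\]
then gives, for every $k\ge0$,
\[
\left\|1_B\left(T_0^ke^{-tT_0}-e^{-{\rm i}\chi}T_F^ke^{-tT_F}e^{{\rm i}\chi}\right)1_B\right\|\le C_k\,t^{-k}e^{-\rho^2/8t}.
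\]
The kernels of these operators obey the zero-flux boundary condition in each variable. Applying $-\triangle-\lambda$ in either variable raises $k$ by one. Local elliptic estimates up to the boundary, used in each variable on discs of radius $\delta$, therefore bound the $k=0$ kernel and its derivatives near $(x,x)$ by $C(1+t^{-n})e^{-\rho^2/8t}$ with some $n$. On the diagonal the gauge factors cancel, and this kernel equals $e^{\lambda t}q_t$. Since $\rho\ge\delta$, the power of $t$ can be absorbed into the exponential, which proves \eqref{est}.

We define the sums in \eqref{dens} by zeta-function regularization. The induced part of $\sum_J\omega_J^{-2s}|\psi_J|^2$ is
\[
-\frac1{\Gamma(s)}\int_0^\infty dt\,t^{s-1}(4\pi t)^{1-d/2}e^{-m^2t}q_t(x).
\]
By \eqref{est} and $m^2+\lambda>0$, this is an entire function of $s$. Setting $s=\mp1/2$, we get the induced densities
\begin{equation}\label{ren}
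\varepsilon_{can}=\int_0^\infty\frac{dt}{t}\,\Lambda(t)\,q_t,\qquad
\varepsilon_\xi=-2\triangle\int_0^\infty dt\,\Lambda(t)\,q_t,\qquad
\Lambda(t)=\frac{e^{-m^2t}}{(4\pi t)^{(d-1)/2}} .
\end{equation}
Both integrals, with their first two derivatives in $x$, are bounded up to $\Gamma$ and decay exponentially at infinity.

The sign of $q_t$ is visible on the covering space $\widetilde\Omega$ on which all the angles $\arg(x-x_i)$ are single-valued. We write $x+{\bf n}$, ${\bf n}\in\mathbb Z^N$, for the point reached from $x$ after $n_i$ turns around the $i$-th tube. The Robin Laplacian $\widetilde H$ on $\widetilde\Omega$ is the direct integral of the $H_F$ over the fluxes, so $\widetilde H\ge\lambda$. Its heat kernel $\tilde p_t$ is symmetric and strictly positive, including on the boundary $\widetilde\Gamma$ when $h$ is finite. The method of images gives $p^F_t(x,x)=\sum_{\bf n}\cos(2\pi{\bf F}\cdot{\bf n})\,\tilde p_t(x,x+{\bf n})$, and thus
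\begin{equation}\label{images}
q_t(x)=2\sum_{{\bf n}\in\mathbb Z^N}\sin^2(\pi{\bf F}\cdot{\bf n})\,\tilde p_t(x,x+{\bf n})>0 .
\end{equation}
This is a strict form of the diamagnetism of spinless bosons \cite{Simon}.

\section{Total induced vacuum energy}

Let $E_{can}$ and $E_\xi$ be the integrals of the densities \eqref{ren} over $\Omega$, and let $E=E_{can}+(1/4-\xi)E_\xi$. We write $\EN$ and $\ED$ for $E_{can}$ at $h=0$ and $h=\infty$. Both are positive by \eqref{images}.

The heat kernels satisfy the boundary condition in each argument, so $\partial_\perp q_t=2hwq_t$ on $\Gamma$. For the Dirichlet condition, $\partial_\perp q_t=0$. The divergence theorem gives $E_\xi=0$ in the Dirichlet case and otherwise
\begin{equation}\label{Exi}
E_\xi=4h\int_0^\infty dt\,\Lambda(t)\int_\Gamma w\,q_t\,db .
\end{equation}

To find how the energy varies with $h$, take $h_c<h'<h$ and iterate Duhamel's formula on $\widetilde\Omega$:
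\begin{equation}\label{Dyson}
\tilde p_t\big|_{h'}=\sum_{k=0}^\infty(h-h')^k\,\tilde p^{(k)}_t,\qquad
\tilde p^{(k+1)}_t(x,y)=\int_0^td\tau\int_{\widetilde\Gamma}db\;\tilde p_\tau(x,b)\,w(b)\,\tilde p^{(k)}_{t-\tau}(b,y).
\end{equation}
Here $\tilde p^{(0)}=\tilde p$ is taken at $h$. This is the usual multiple reflection series for the Robin kernel \cite{Pap}. By the short-time Gaussian bound on $\tilde p$, each boundary integration produces only an integrable singularity $\tau^{-1/2}$. On bounded time intervals, the $k$-th term is thus at most $C^{k+1}t^{k/2-1}/\Gamma(\frac{k+1}2)$, and the series converges for all $h-h'$.

Every term of \eqref{Dyson} is non-negative, and so are the weights in \eqref{ren} and \eqref{images}. We may therefore sum and integrate term by term:
\begin{equation}\label{series}
E_{can}(h')=\sum_{k=0}^\infty B_k(h)\,(h-h')^k,\qquad B_k(h)\ge0 .
\end{equation}
The left side is finite for all $h'>h_c$, and $h$ can be taken arbitrarily large. Hence $E_{can}$ is analytic on $(h_c,\infty)$, and $(-\partial_h)^kE_{can}=k!\,B_k\ge0$ for every $k$.

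In the term $k=1$, we combine the integral over $\Omega$ with the sum over the sheets of $\widetilde\Gamma$ into an integral over $\widetilde\Omega$. The semigroup property then gives
\[
\int_\Omega\tilde p^{(1)}_t(x,x+{\bf n})\,d^2x=t\int_\Gamma w(b)\,\tilde p_t(b,b+{\bf n})\,db .
\]
Thus $B_1$ is the integral in \eqref{Exi}, and
\begin{equation}\label{HF}
E_\xi=-4h\,\partial_hE_{can},\qquad \partial_hE_{can}<0 .
\end{equation}
The first equality is the flux-subtracted form of the relation between volume and surface energies \cite{Romeo,Fulling,Saharian}.

Bernstein's theorem \cite{Widder} states that a function on a half-line $(h_c,\infty)$ with $(-\partial_h)^kf\ge0$ for all $k\ge0$ is the Laplace transform of a positive measure on $[0,\infty)$. For $f=E_{can}$, the total mass of this measure is $\EN$. Its mass at the origin is $\lim_{h\to\infty}E_{can}$. As $h\to\infty$, the forms \eqref{form} increase to the Dirichlet form, and the kernels $\tilde p_t$ decrease to the Dirichlet kernel. So the limit is $\ED$, by dominated convergence. Using \eqref{HF}, we arrive at the main result.

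\textit{For any system of tubes with at least one non-integer flux, and any $d\ge2$, there is a positive measure $\nu$ on $(0,\infty)$, independent of $h$ and $\xi$ and of total mass $\EN-\ED>0$, such that for all $h>h_c$}
\begin{equation}\label{main}
E=\ED+\int\left[1+(1-4\xi)h\ell\right]e^{-h\ell}\,d\nu(\ell),\qquad
E_\xi=4h\int\ell\,e^{-h\ell}\,d\nu(\ell).
\end{equation}
In the Feynman-Kac picture \cite{Pap}, $\ell$ is the boundary local time, weighted by $w$, of a reflected Brownian loop that winds around the tubes.

\textit{In particular, $E_\xi$ has the sign of $h$. It is positive for all $-\pi/2<\theta<0$, negative for all stable $\theta>0$, and zero only for the Dirichlet and Neumann conditions.} Integrating the second formula in \eqref{main} against $dh/h=2\,d\theta/|\sin2\theta|$, we also get the sum rule
\begin{equation}\label{sum}
\int_{-\pi/2}^0\frac{E_\xi\,d\theta}{|\sin2\theta|}=2(\EN-\ED).
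\end{equation}

To bound $E_\xi$, normalize $\nu$ to a probability measure and put $X=e^{-h\ell}$. The mean of $X$ is $\bar X=(E_{can}-\ED)/(\EN-\ED)$. The ratio $E_\xi/(\EN-\ED)$ is the mean of the concave function $-4X\ln X$. Jensen's inequality gives, for all $h>h_c$,
\begin{equation}\label{bound}
\frac{E_\xi}{\EN-\ED}\le4\bar X\ln\frac1{\bar X}\le\frac4e .
\end{equation}
All the numerical values listed in Table 1 of \cite{G25} satisfy the bound $4/e$.

For the full energy, put $a=1-4\xi$ and $f_a(\sigma)=(1+a\sigma)e^{-\sigma}$. Then $(E-\ED)/(\EN-\ED)$ is the mean of $f_a(h\ell)$. We have $f_a'=(a-1-a\sigma)e^{-\sigma}$. For $0\le a\le1$, the function $f_a$ decreases strictly from $1$ to $0$ on $\sigma>0$. For other $a$, it has a single extremum, equal to $ae^{1/a-1}$, at $\sigma=1-1/a$. \textit{Hence, for $-\pi/2<\theta<0$,}
\begin{equation}\label{window}
\frac{E-\ED}{\EN-\ED}\in
\begin{cases}
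(0,\ ae^{1/a-1}], & \xi<0,\\
(0,\ 1), & 0\le\xi\le1/4,\\
[ae^{1/a-1},\ 1), & \xi>1/4 .
\end{cases}
\end{equation}
\textit{For $0\le\xi\le1/4$, the energy decreases strictly from $\EN$ to $\ED$ as $\theta$ goes from $-\pi/2$ to $0$.} This range contains the minimal coupling and the conformal coupling $(d-1)/(4d)$. The case $\xi=1/4$ proves the statement inferred in \cite{G25}. We show in Section 6 that \eqref{bound} and all the intervals in \eqref{window} are optimal.

\section{The case of positive $\theta$}

We now take $h_c<h<0$. By \eqref{main}, $E_\xi$ is negative and grows in magnitude as $h$ decreases. Its behavior near $h_c$ is governed by the bound state of $H_0$.

The spectrum of $H_F$ begins strictly above $\lambda$, by a standard argument \cite{Helffer}. Otherwise $\lambda<0$ would be an eigenvalue of $H_F$, with a normalized eigenfunction $\psi$. Then $|\psi|=\phi>0$, and equality in the diamagnetic inequality would give $\nabla\arg\psi={\bf A}$. This is possible only if all the fluxes are integers.

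The min-max values are continuous in $h$. So there is $\gamma>0$ such that, for $h$ near $h_c$, the spectrum of $H_F$ and the rest of the spectrum of $H_0$ lie above $\lambda+\gamma$. For $t\ge1$, their contributions to the diagonal heat kernels are at most $e^{-(\lambda+\gamma)(t-1)}$ times those at $t=1$. With \eqref{lam}, this gives
\[
\int_\Gamma w\,q_t\,db=\lambda'(h)\,e^{-\lambda t}+O\big(e^{-(\lambda+\gamma)t}\big),\qquad t\ge1 .
\]
The contribution of $t\le1$ to \eqref{Exi} is bounded by \eqref{est}. Therefore
\[
E_\xi=4h\lambda'(h)\int_1^\infty\frac{e^{-(m^2+\lambda)t}}{(4\pi t)^{(d-1)/2}}\,dt+O(1).
\]
Put $\lambda_c'=\lambda'(h_c)$, so that $m^2+\lambda=\lambda_c'(h-h_c)+O((h-h_c)^2)$. \textit{As $h\downarrow h_c$, we obtain}
\begin{equation}\label{thr}
E_\xi=
\begin{cases}
-2|h_c|\sqrt{\dfrac{\lambda_c'}{h-h_c}}+O(1), & d=2,\\[3mm]
-\dfrac{|h_c|\lambda_c'}{\pi}\,\ln\dfrac1{h-h_c}+O(1), & d=3,
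\end{cases}
\end{equation}
\textit{while for $d\ge4$ the limit is finite.} The leading terms are the same for all non-integer fluxes. These singularities are integrable in $h$, so $E_{can}$ stays finite by \eqref{HF}. In two and three spatial dimensions, the $\xi$-dependent term thus dominates the energy near the threshold unless $\xi=1/4$.

Let $\xi<1/4$, so that $a>0$. Expanding \eqref{main} for $h<0$, we have
\[
|h|^{-1/a}E=\EN|h|^{-1/a}+\sum_{k=1}^\infty\frac{1-ak}{k!}\,|h|^{k-1/a}\int\ell^k\,d\nu .
\]
Terms with a positive coefficient carry a negative power of $|h|$, and terms with a negative coefficient carry a positive power. So the right side decreases strictly with $|h|$, and $E$ has at most one zero. For $h\ge0$, the energy is positive by \eqref{window}. \textit{Together with \eqref{thr}, this shows that for $d=2,3$ and $\xi<1/4$ the energy changes sign exactly once in the stable range, at a positive value of $\theta$, and tends to $-\infty$ at the threshold.}

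For the minimal coupling, \eqref{main} gives $\partial_hE=-h\int\ell^2e^{-h\ell}d\nu$. In this case the Neumann condition gives the largest energy among all stable Robin conditions, in every dimension.

\section{The case of a single tube}

The computations of \cite{GZT,G25,G26} are made at half-integer flux, because the effect is largest there for a vortex of zero thickness. We now prove that $|E_\xi|$ has this property for one tube of any shape. Put
\[
S=\sin^2\pi F,\qquad \kappa=\sqrt{m^2+{\bf k}^2},\qquad
\int_{\bf k}=\int_{\mathbb R^{d-1}}\frac{d^{d-1}k}{(2\pi)^{d-1}},
\]
so that $\Lambda(t)=\int_{\bf k}e^{-\kappa^2t}$. Let $G$ be the Green function of the strictly positive operator $\widetilde H+\kappa^2$. Equations \eqref{images} and \eqref{Exi} become
\begin{equation}\label{gn}
E_\xi=4h\int_{\bf k}\int_\Gamma db\,w\sum_{n=1}^\infty4\sin^2(\pi nF)\,g_n,\qquad g_n=G(b,b+n).
\end{equation}

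For $N=1$, the closure of $\widetilde\Omega$ is topologically a closed half-plane. We order its boundary line $\widetilde\Gamma$ so that $b<b+1$. We claim that, for points of $\widetilde\Gamma$,
\begin{equation}\label{TP}
\det\left[G(x_i,y_j)\right]_{i,j=1}^k\ge0\qquad\mbox{if}\quad x_k<\dots<x_1<y_1<\dots<y_k .
\end{equation}
Positivity of this kind is known for planar networks and for hitting kernels \cite{CIM,Fomin}, and a related property of the twisted Laplacian on annular graphs was found in \cite{Kenyon}. We give a proof that covers both signs of $h$.

Consider a non-trivial real combination $u=\sum_jc_jG(\cdot,y_j)$. Near each pole $y_j$ with $c_j\ne0$, it tends logarithmically to $+\infty$ or $-\infty$. Every connected component $U$ of the set $\{u\ne0\}$ in the closed half-plane contains such a pole. Otherwise $u1_U$ would belong to the form domain. Testing the equation for $u$ with it would show that the form of $\widetilde H+\kappa^2$ vanishes on $u1_U$, which is impossible.

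Suppose that $u$ has strictly alternating signs at $k+1$ boundary points $z_k<\dots<z_0<y_1$. Join each $z_i$ to a pole $y_{j(i)}$ by a path within its component. The paths from $z_i$ and $z_{i+1}$ are disjoint, since $u$ has opposite signs on them. Disjoint paths in a half-plane cannot have interlacing end points on the boundary, so $j(i+1)>j(i)$. This requires $k+1$ poles, a contradiction.

The functions $G(\cdot,y_j)$ are also linearly independent on every interval to the left of $y_1$. Indeed, if $u$ vanishes on an arc, then so does $\partial_\perp u$, and $u\equiv0$ by unique continuation. We now use the characterization of weak Chebyshev systems \cite{JK}: if $k$ continuous functions on a compact interval are linearly independent and no combination of them alternates strictly at $k+1$ points, then their determinant at $k$ ordered points does not take both signs. So, for fixed $y_j$, the determinant in \eqref{TP} does not take both signs.

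The sign is fixed by induction, starting from $G>0$. By linear independence, we can choose $x_k<\dots<x_2<y_1$ so that the minor with $i,j\ge2$ is non-zero. It is positive by the induction hypothesis. As $x_1\uparrow y_1$, the entry $G(x_1,y_1)$ tends to $+\infty$ while the others stay bounded. The determinant is then positive, and \eqref{TP} follows.

Take the $x_i$ among the points $b,b-1,\dots$ and the $y_j$ among $b+1,b+2,\dots$. By \eqref{TP}, all minors of the Hankel matrices $(g_{i+j+1})_{i,j\ge0}$ and $(g_{i+j+2})_{i,j\ge0}$ are non-negative. Both matrices are therefore positive semidefinite. By Stieltjes' moment theorem \cite{Widder}, there is a positive measure $\varrho$ on $[0,\infty)$, independent of $F$, with $g_n=\int\zeta^{n-1}d\varrho(\zeta)$ for $n\ge1$. Averaging \eqref{images} over $F$ and using \eqref{est}, we see that $\sum_ng_n<\infty$. Hence $\varrho$ is concentrated on $[0,1)$, and summing geometric series gives
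\begin{equation}\label{geom}
\sum_{n=1}^\infty4\sin^2(\pi nF)\,g_n=\int\frac{1+\zeta}{1-\zeta}\;\frac{4S}{(1-\zeta)^2+4\zeta S}\,d\varrho(\zeta).
\end{equation}
The integrand vanishes at $S=0$ and is strictly increasing and concave in $S$.

\textit{Thus, for one tube of any shape and any finite stable $h\ne0$, the quantity $|E_\xi|$ is a strictly increasing concave function of $\sin^2\pi F$. In particular,}
\begin{equation}\label{flux}
\sin^2\pi F\le\frac{E_\xi(F)}{E_\xi(1/2)}\le1,
\end{equation}
\textit{and the upper bound is attained only at half-integer flux.} Integrating \eqref{HF} from $h$ to $\infty$ shows that $E_{can}-\ED$ is also strictly increasing and concave in $S$.

\section{The case of a circular tube}

Let $\Gamma$ be a circle of radius $r_0$, with $w=1/r_0$ and $x_0=mr_0$. The bound state of $H_0$ is proportional to the Macdonald function $K_0(\sqrt{-\lambda}\,r)$, see also \cite{BdM2}. From \eqref{bc} and \eqref{lam}, we find
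\begin{equation}\label{hc}
h_c=-\frac{x_0K_1(x_0)}{K_0(x_0)},\qquad \lambda_c'=\frac{2m^2}{h_c^2-x_0^2}.
\end{equation}
The stable positive values of $\theta$ are ${\rm arccot}|h_c|<\theta<\pi/2$, and \eqref{thr} becomes explicit.

Instead of expanding in angular momenta, we expand in radial eigenfunctions on the covering space, as in the theory of creeping waves \cite{Keller}. Put $s=\ln(r/r_0)$ and $z=\kappa r_0$. The quadratic form of $\widetilde H+\kappa^2$ coincides with that of $-\partial_\varphi^2+L$ on the half-plane $s>0$, $\varphi\in\mathbb R$, where
\begin{equation}\label{L}
L=-\partial_s^2+z^2e^{2s},\qquad u'(0)=h\,u(0).
\end{equation}
The spectrum of $L$ is discrete, and it is positive for $h>h_c$ and $z\ge x_0$. The normalized eigenfunctions $u_j(s)$ are proportional to $K_{{\rm i}\mu_j}(ze^s)$. The eigenvalues are $\mu_j^2$, where $0<\mu_1<\mu_2<\dots$ are the positive roots of
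\begin{equation}\label{roots}
\cos\theta\,K_{{\rm i}\mu}(z)+\sin\theta\,zK'_{{\rm i}\mu}(z)=0 .
\end{equation}
Consequently,
\begin{equation}\label{Green}
G(s,\varphi;s',\varphi')=\sum_j\frac{u_j(s)u_j(s')}{2\mu_j}\,e^{-\mu_j|\varphi-\varphi'|}.
\end{equation}

By \eqref{ren}, $E_{can}=\int_{\bf k}W$ with $W=\int_0^\infty t^{-1}e^{-\kappa^2t}dt\int_\Omega q_t\,d^2x$. We differentiate $W$ with respect to $\kappa^2$ and insert \eqref{images} and \eqref{Green}. Since $\partial\mu_j^2/\partial\kappa^2=r_0^2\int e^{2s}u_j^2\,ds$, we get
\[
-\frac{\partial W}{\partial\kappa^2}=\sum_{n=1}^\infty4\sin^2(\pi nF)\sum_j2\pi\,\frac{\partial\mu_j}{\partial\kappa^2}\,e^{-2\pi n\mu_j}.
\]
All the terms are non-negative. As $\kappa\to\infty$, we have $W\to0$ and $\mu_j\to\infty$. Integration gives $W=\sum_{j,n}4n^{-1}\sin^2(\pi nF)e^{-2\pi n\mu_j}$, and the sum over $n$ is elementary. Inserting \eqref{Green} into \eqref{gn} gives $E_\xi$ in the same way. \textit{For every flux, dimension and finite stable $h$, the result is}
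\begin{align}
E_{can}&=\int_{\bf k}\sum_j\ln\left(1+\frac{\sin^2\pi F}{\sinh^2\pi\mu_j}\right),\label{exact1}\\
E_\xi&=4\pi h\int_{\bf k}\sum_j\frac{u_j(0)^2}{\mu_j}\;\frac{\sin^2\pi F\,\coth\pi\mu_j}{\sinh^2\pi\mu_j+\sin^2\pi F},\label{exact2}
\end{align}
\textit{where the roots are taken at $z=r_0\sqrt{m^2+{\bf k}^2}$.} Formula \eqref{exact1} also holds for $h=\infty$. The integrands do not oscillate, and $E_{can}$ too is largest at half-integer flux. Since the $\mu_j$ are bounded away from zero, both energies vanish like $\sin^2\pi F$ near integer flux. They are therefore not proportional to $\sin\pi F$, as was anticipated in \cite{G26}.

We turn to thick tubes, $x_0\to\infty$. The estimates below are uniform in $0\le h\le\infty$. Put $\beta=(2z^2)^{1/3}$, $y=\beta s$ and $\eta=h/\beta$. Then
\[
L=z^2+\beta^2\left(-\partial_y^2+V\right),\qquad
y\le V=\frac\beta2\left(e^{2y/\beta}-1\right)\le y+\frac{y^2}{\beta}\,e^{2y/\beta},
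\]
with the boundary condition $\partial_yu=\eta u$. Let $\alpha_j(\eta)$ be the eigenvalues of $-\partial_y^2+y$ with this condition. They are the roots of ${\rm Ai}'(-\alpha)=\eta\,{\rm Ai}(-\alpha)$ and increase with $\eta$. We need the tabulated values \cite{AS}
\[
\alpha_{\rm N}=\alpha_1(0)\approx1.019,\qquad\alpha_1(\infty)\approx2.338,\qquad\alpha_2(0)\approx3.248,
\]
and the growth $\alpha_j(0)\sim(3\pi j/2)^{2/3}$.

The lower bound on $V$ gives $\mu_j^2\ge z^2+\beta^2\alpha_j(\eta)$. The upper bound, with the trial function ${\rm Ai}(y-\alpha_1(\eta))$, gives $\mu_1^2\le z^2+\beta^2\alpha_1(\eta)+C\beta$. Therefore
\begin{equation}\label{mu1}
\mu_1=z+(z/2)^{1/3}\alpha_1(\eta)+O(z^{-1/3}).
\end{equation}
For large $z$, we have $\mu_1^2\le z^2+3\beta^2$ and $\beta\le z$. So, for $j\ge2$,
\[
\mu_j-\mu_1\ge\left(\frac z2\right)^{1/3}\frac{\alpha_j(0)-3}{\sqrt{1+\alpha_j(0)}} .
\]
It follows that $\sum_{j\ge2}e^{-2\pi(\mu_j-\mu_1)}\to0$, and $W=4Se^{-2\pi\mu_1}(1+o(1))$.

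To integrate over ${\bf k}$, note that $\partial_z\mu_1=z\mu_1^{-1}\int e^{2s}u_1^2\,ds$. For $h\ge0$, this lies between $z/\mu_1$ and $\mu_1/z$, so it tends to one. Hence $\mu_1(z)-\mu_1(x_0)=(z-x_0)(1+o(1))$ uniformly in $z\ge x_0$. With $r_0{\bf k}=\sqrt{x_0}\,{\bf v}$, we have
\[
z-x_0=\frac{v^2}{1+\sqrt{1+v^2/x_0}}\to\frac{v^2}{2},
\]
and the value at $x_0=1$ is a lower bound for all $x_0\ge1$. Dominated convergence reduces the integral to a Gaussian one. \textit{Uniformly in $-\pi/2\le\theta\le0$, we obtain}
\begin{multline}\label{thick}
E_{can}=4\sin^2\pi F\left(\frac{m}{4\pi^2r_0}\right)^{(d-1)/2}\\
\times\exp\left[-2\pi x_0-2\pi\left(\frac{x_0}2\right)^{1/3}\alpha_1\!\left(\frac{h}{(2x_0^2)^{1/3}}\right)\right](1+o(1)).
\end{multline}

We can now prove that the bounds of Section 3 are optimal. First-order perturbation theory and the identity $\int_{-\alpha}^\infty{\rm Ai}^2=\alpha{\rm Ai}(-\alpha)^2+{\rm Ai}'(-\alpha)^2$ give $\alpha_1(\eta)=\alpha_{\rm N}+\eta/\alpha_{\rm N}+O(\eta^2)$. Put
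\[
h=\frac{\sigma}{\ell_0},\qquad\ell_0=\frac{\pi}{\alpha_{\rm N}}\left(\frac2{x_0}\right)^{1/3},
\]
with $\sigma>0$ fixed. Then $\eta=O(x_0^{-1/3})$, and \eqref{thick} gives $E_{can}/\EN\to e^{-\sigma}$ and $\ED/\EN\to0$. The functions $E_{can}/\EN$ are convex in $\sigma$, so their derivatives converge as well. By \eqref{HF},
\begin{equation}\label{limit}
\bar X\to e^{-\sigma},\qquad\frac{E_\xi}{\EN-\ED}\to4\sigma e^{-\sigma},\qquad\frac{E-\ED}{\EN-\ED}\to(1+a\sigma)e^{-\sigma}.
\end{equation}
The first inequality in \eqref{bound} becomes an equality in this limit for every $\sigma$, and the second does so at $\sigma=1$. The last limit in \eqref{limit} takes every value inside the intervals \eqref{window}. For $\xi>1/4$ and $\sigma>1/(4\xi-1)$, the ratio $E/\EN$ has a negative limit.

\textit{Hence the bounds \eqref{bound} and \eqref{window} are optimal in every dimension and at every non-integer flux. On $-\pi/2<\theta<0$, the energy is positive for all tubes if and only if $\xi\le1/4$. It lies between $\ED$ and $\EN$ for all tubes if and only if $0\le\xi\le1/4$.}

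Finally, fix $0<h<\infty$ and let $x_0\to\infty$. Convexity of $E_{can}$ and \eqref{bound} give
\[
4h\,\frac{E_{can}(h)-E_{can}(1/\ell_0)}{1/\ell_0-h}\le E_\xi\le\frac4e\,\EN .
\]
The left side is asymptotic to $4h\ell_0(1-1/e)\EN$. Therefore
\begin{equation}\label{rate}
\ln\frac{E_\xi}{m^{d-1}}=-2\pi x_0-2\pi\alpha_{\rm N}(x_0/2)^{1/3}+O(\ln x_0).
\end{equation}
The asymptotic decay rate in $x_0$ is thus $2\pi$ for every $-\pi/2<\theta<0$. The $\theta$-dependent rates fitted in \cite{G26} describe a finite range of radii.

\section{Summary}

We studied the vacuum energy of a charged massive scalar field induced by a finite system of impenetrable magnetic tubes with smooth cross-sections in flat space-time of any dimension. Its dependence on the Robin parameter and on the curvature coupling is given by the single formula \eqref{main}.

This proves the numerical finding of \cite{GZT,G25,G26} that $E_\xi>0$ for $-\pi/2<\theta<0$, and extends it to all shapes and all non-integer fluxes. The coefficient $E_\xi$ obeys the sum rule \eqref{sum} and the optimal bound $E_\xi\le(4/e)(\EN-\ED)$. The optimal range of the full energy is given for every $\xi$ by \eqref{window}.

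For stable positive $\theta$, the coefficient $E_\xi$ is negative. In $2+1$ and $3+1$ dimensions, it diverges at the stability threshold according to \eqref{thr}. For $\xi<1/4$, the energy then changes sign exactly once.

For one tube of any shape, $|E_\xi|$ is an increasing concave function of $\sin^2\pi F$, which justifies the usual choice of half-integer flux. For a circular tube, the energies are given exactly by \eqref{exact1} and \eqref{exact2}, and their decay with the radius by \eqref{thick} and \eqref{rate}.

The numerical curves of \cite{G25,G26} also show a single maximum of $E_\xi$ as a function of $\theta$. The thick-tube limit \eqref{limit} has this property, but we have not proved it at finite radius.

\end{document}
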